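\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Hitting times for arbitrary L\'evy processes]{Hitting times of points and intervals for arbitrary L\'evy processes on the real line}
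\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two-sided estimates of the tail of the first hitting time of a point, a bounded interval or a half-line. They hold for every real L\'evy process, at all times and starting points, with absolute constants. No symmetry, moment, scaling or integrability condition is imposed. For a point, the bounds are explicit in terms of the free process. For a half-line, they describe the distribution function of the supremum of an arbitrary L\'evy process. The main tool is a Tauberian inequality for stopping times at which the process has a prescribed sign. It also gives dimension-free estimates for the hitting times of convex sets by symmetric L\'evy processes in $\R^d$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\X$ be a real L\'evy process and let $T_B$ be the first time it visits a closed interval $B$, which may be a single point. We want to know the size of $\P^x(T_B>t)$ as a function of both $x$ and $t$. The Laplace transform of $T_B$ is much easier to handle. For instance, if the $\lambda$-potential kernel $u^\lambda$ is continuous, then
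\[
1-\E^xe^{-\lambda T_0}=\frac{K^\lambda(-x)}{u^\lambda(0)},\qquad\text{where}\quad K^\lambda(x)=u^\lambda(0)-u^\lambda(x).
\]
Markov's inequality turns the Laplace transform at $\lambda=1/t$ into an upper bound for the tail. The difficulty is the lower bound. Brownian motion with drift shows that the matching lower bound can fail.

Grzywny, Le\.zaj and Mi\'sta \cite{GLM} obtained sharp estimates for non-symmetric processes under three hypotheses. The mean is zero, the real part of the characteristic exponent has a global lower scaling of index greater than one, and for small $\lambda$ the kernel $K^\lambda$ dominates a multiple of the symmetrized kernel $H(x)=\lim_{\lambda\to0}(K^\lambda(x)+K^\lambda(-x))$. For a point their result can be written as
\begin{equation}\label{eq:old}
\P^x(T_0>t)\approx 1\wedge\frac{H(x)}{u^{1/t}(0)}.
\end{equation}
In this paper we treat the problem with no hypotheses on the process.

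Our main result is Theorem \ref{thm:main}. After a translation and a reflection we may take $B=[-\ell,0]$, where $0\le\ell\le\infty$, and $x>0$. Let $\tau$ be the entrance time of $(-\infty,0]$ and put
\[
A(x)=1-\E^xe^{-\tau/t},\qquad J_B(x)=\E^xe^{-\tau/t}-\E^xe^{-T_B/t}.
\]
We prove that for \emph{every} real L\'evy process and all $\ell$, $x$ and $t$,
\begin{equation}\label{eq:main}
\begin{aligned}
\P^x(T_B>t)&\ge\tfrac1{200}\big(A(x)\,\P(X_{2t}>-x)+J_B(x)\big),\\
\P^x(T_B>t)&\le200\big(A(x)\,\P(X_{t/8}>-x)+J_B(x)\big).
\end{aligned}
\end{equation}
The bound given by Markov's inequality is of order $A(x)+J_B(x)$, so \eqref{eq:main} identifies what that bound misses. The paths which jump over $B$ are always counted correctly. The paths which stay on one side of $B$ need a correction, and the correction is a transition probability of the free process.

For a point, \eqref{eq:main} can be rewritten in terms of $u^{1/t}$ and the distribution function of the free process alone (Theorem \ref{thm:point}). We deduce that, whenever $u^\lambda$ is continuous,
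\[
\P^x(T_0>t)+\P^{-x}(T_0>t)\approx1\wedge\frac{H(x)}{u^{1/t}(0)}
\]
with absolute constants (Theorem \ref{thm:symmetrized}). In particular, \eqref{eq:old} holds for all symmetric processes with continuous $u^\lambda$. In general, a version of the third hypothesis of \cite{GLM} is by itself necessary and sufficient for \eqref{eq:old} (Corollary \ref{cor:iff}).

For a half-line, $J_B=0$, and we obtain two-sided bounds for the distribution function of the supremum of an arbitrary L\'evy process (Theorem \ref{thm:halfline} and Corollary \ref{cor:sup}).

For a bounded interval of positive length, \eqref{eq:main} reduces the problem to the equilibrium potential $\E^xe^{-T_B/t}$. We do not have a closed formula for this potential in full generality. We estimate it for two classes of processes, neither of which involves a scaling condition or requires that points be hit. The first contains all processes with completely monotone jumps other than compound Poisson ones, with any asymmetry and drift (Theorem \ref{thm:unimodal}). The second consists of symmetric processes with an unbounded, almost increasing exponent (Theorem \ref{thm:ball}). For that class we answer a question of Grzywny and Ryznar \cite{GR17} on recurrent processes which do not hit points, completely on the line and away from the boundary in the plane.

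The proof of \eqref{eq:main} uses no Harnack inequality and no Fourier analysis. Suppose that $T$ is a stopping time with $X_T<0$. Restarting the rule $T$ again and again produces a renewal sequence of times at which the process is negative. A long time interval on which the process is non-negative must therefore lie in a single gap of this sequence. Since the number of gaps is governed by $\E[T\wedge t]$, we get a lower bound for $\P(T>t)$ in terms of the Laplace transform of $T$. At each time scale this works for at least one of the two signs (Theorem \ref{thm:dichotomy}), and that is enough. The argument does not depend on the dimension. For every symmetric L\'evy process in $\R^d$ and every closed convex set $B$ it gives
\[
\tfrac18\big(1-\E^xe^{-T_B/t}\big)\le\P^x(T_B>t)\le2\big(1-\E^xe^{-T_B/t}\big).
\]

Much of the earlier work concerns a fixed starting point and $t\to\infty$. This goes back to Kesten and Spitzer \cite{KS} for random walks and to Port \cite{Port} for stable processes. The law of $T_0$ was later studied in detail for stable processes \cite{KKPW} and for symmetric processes with completely monotone jumps \cite{JK}. Takeda and Yano \cite{TY} proved that $K^\lambda$ converges as $\lambda\to0$ under an integrability condition only. Uniform two-sided estimates were found in \cite{GR17} for symmetric processes with a sufficiently regular exponent, and then in \cite{GLM}. In both papers the passage from the Laplace transform to the tail rests on a scaling property, as in \cite{BGR14}. Uchiyama \cite{Uchiyama} obtained uniform asymptotics for random walks attracted to a stable law of index $\alpha\in(1,2)$. When the limit is spectrally one-sided, his formulae already contain two terms corresponding to those in \eqref{eq:main}.

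For half-lines, the closest result is due to Kwa\'snicki, Ma{\l}ecki and Ryznar \cite{KMR}. They proved that $\P^x(\tau>t)\approx1\wedge\widehat\kappa(1/t)\widehat V(x)$ under a regularity condition on the ladder time exponent $\widehat\kappa$, which holds for all symmetric processes. For processes with negative drift and suitably regular tails, asymptotic relations between $\P^x(\tau>t)$ and $\P(X_t\ge0)/t$ are known; see Denisov and Shneer \cite{DS}. Theorem \ref{thm:halfline} covers both regimes and the transition between them. Its proof uses the stick-breaking representation of Pitman and Uribe Bravo \cite{PUB}, in the general form of \cite{GM}.

Section \ref{sec:prelims} fixes the notation and collects the facts we use. Section \ref{sec:stopping} contains the inequality for stopping times, and Section \ref{sec:halfline} deals with half-lines. In Section \ref{sec:estimates} we prove \eqref{eq:main} and its consequences for points. The two classes of processes mentioned above are treated in Subsections \ref{subsec:unimodal} and \ref{subsec:symmetric}.

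\section{Preliminaries}\label{sec:prelims}

\noindent{\bf Notation.} We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if $f\lesssim g\lesssim f$. The implied constants are absolute unless we say otherwise. The minimum of $a$ and $b$ is denoted by $a\wedge b$.

Unless stated otherwise, $\X=(X_s\colon s\ge0)$ is an arbitrary real L\'evy process, and $\psi$ is its characteristic exponent. Monotone and compound Poisson processes are allowed. Under $\P^x$ the process starts from $x$, and $\P=\P^0$. For a closed set $B$ let
\[
T_B=\inf\{s\ge0\colon X_s\in B\},\qquad T_0=T_{\{0\}},\qquad\tau=T_{(-\infty,0]}.
\]
By right-continuity, $X_{T_B}\in B$ on $\{T_B<\infty\}$. The symbol $[-\ell,0]$ means $(-\infty,0]$ if $\ell=\infty$.

Throughout, $t>0$ is the time at which the tail is evaluated, and $\ee$ is an exponential variable \emph{with mean $t$}, independent of $\X$. Since $\frac12(1\wedge u)\le1-e^{-u}\le1\wedge u$, every $T\in[0,\infty]$ independent of $\ee$ satisfies
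\begin{equation}\label{eq:elem}
\P(T>t)\le\frac{\E[T\wedge t]}t,\qquad\P(T>\ee)\le\frac{\E[T\wedge t]}t\le2\P(T>\ee).
\end{equation}
Suppressing the dependence on $t$, we put
\[
\phi_B(x)=\P^x(T_B>\ee)=1-\E^xe^{-T_B/t},\qquad\phi_0=\phi_{\{0\}},\qquad A(x)=\P^x(\tau>\ee).
\]
If $B=[-\ell,0]$ and $x>0$, then the strong Markov property and the lack of memory of $\ee$ give
\begin{equation}\label{eq:split}
\phi_B(x)=A(x)+J_B(x),\qquad J_B(x)=\P^x(\tau\le\ee<T_B)=\E^x\big[e^{-\tau/t}\phi_B(X_\tau)\big].
\end{equation}
In the same way, for every $z\in\R$ and every Borel set $D$,
\begin{equation}\label{eq:pointid}
\P^z(T_0>\ee,\ X_\ee\in D)=\P(z+X_\ee\in D)-\big(1-\phi_0(z)\big)\P(X_\ee\in D).
\end{equation}

We say that $\X$ has a \emph{continuous potential kernel} if the measures $\int_0^\infty e^{-\lambda s}\P(X_s\in\cdot)\,ds$, $\lambda>0$, have bounded continuous densities $u^\lambda$. This holds if $0$ is regular for itself and $\X$ is not compound Poisson. In particular, it holds under the standing assumption $\int_0^\infty(1+\Re\psi(\xi))^{-1}d\xi<\infty$ of \cite{GLM}. In this case we set
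\[
K^\lambda(x)=u^\lambda(0)-u^\lambda(x),\qquad H^\lambda(x)=K^\lambda(x)+K^\lambda(-x),\qquad H(x)=\limsup_{\lambda\to0^+}H^\lambda(x),
\]
and we have
\begin{equation}\label{eq:phi0}
\phi_0(x)=\frac{K^{1/t}(-x)}{u^{1/t}(0)};
\end{equation}
see \cite[Section II.5]{Bertoin}. Under the assumption of \cite{GLM}, $H(x)=\frac1\pi\int_\R(1-\cos x\xi)\Re(1/\psi(\xi))\,d\xi$.

\begin{proposition}\label{prop:H}
If $\X$ has a continuous potential kernel, then $H^\lambda(x)\approx H(x)\wedge u^\lambda(0)$ for all $x\in\R$ and $\lambda>0$.
\end{proposition}
\begin{proof}
Let $L$ be the local time at $x$, normalized so that $\E^z\int_0^\infty e^{-\lambda s}dL_s=u^\lambda(x-z)$. Put
\[
G^\lambda=\E^x\int_0^{T_0}e^{-\lambda s}\,dL_s=u^\lambda(0)-\frac{u^\lambda(-x)u^\lambda(x)}{u^\lambda(0)}=H^\lambda(x)-\frac{K^\lambda(x)K^\lambda(-x)}{u^\lambda(0)}.
\]
As $0\le K^\lambda\le u^\lambda(0)$, we have $G^\lambda\le H^\lambda(x)\le2G^\lambda$. Since $G^\lambda$ is non-increasing in $\lambda$, this gives $H^\lambda(x)\le2(H(x)\wedge u^\lambda(0))$.

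Let $0<\mu<\lambda$. The Markov property at an independent exponential time of rate $\lambda-\mu$ yields
\[
G^\mu-G^\lambda\le\big(1-\E^xe^{-\lambda T_0}\big)G^\mu\le\frac{H^\lambda(x)}{u^\lambda(0)}G^\mu.
\]
So either $H^\lambda(x)>u^\lambda(0)/2$, or $G^\mu\le2G^\lambda$ for all $\mu<\lambda$. In the second case $H(x)\le4H^\lambda(x)$.
\end{proof}

\subsection{Fluctuation theory}
Let $S_s=\sup_{u\le s}X_u$ and $I_s=\inf_{u\le s}X_u$. By quasi-left-continuity, almost surely on $\{S_s\ge a\}$ the process enters $[a,\infty)$ by time $s$. Likewise, $\P^x(\tau>s)=\P(I_s>-x)$ for $x>0$. The strong Markov property gives $1-A(x+y)\ge(1-A(x))(1-A(y))$, and hence
\begin{equation}\label{eq:subadd}
A(x)\le2A(x/2),\qquad x>0.
\end{equation}

The function $A$ is the distribution function of a Wiener--Hopf factor, and it is easily estimated by the usual ladder quantities. Suppose that $0$ is regular for $(-\infty,0)$. Let $\widehat L$ be the local time of $X-I$ at zero, let $\widehat\kappa$ be the Laplace exponent of its inverse, and let $\widehat V(x)=\E\int_0^\infty\ind_{\{I_s>-x\}}d\widehat L_s$ be the renewal function of the descending ladder height process. By \cite[Chapter VI]{Bertoin},
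\[
A(x)=\widehat\kappa(1/t)\,\E\int_0^\ee\ind_{\{I_s>-x\}}\,d\widehat L_s.
\]
The same integral over $(\ee,\infty)$ has expectation at most $A(x)\widehat V(x)$, by the strong Markov property at the first zero of $X-I$ after $\ee$. Thus $y=\widehat\kappa(1/t)\widehat V(x)$ satisfies $A(x)\le y\le A(x)(1+y)$, so
\begin{equation}\label{eq:ladder}
A(x)\approx1\wedge\widehat\kappa(1/t)\widehat V(x).
\end{equation}
The corresponding objects for $-\X$ are denoted by $\kappa$ and $V$.

We will use the stick-breaking representation of the infimum, which is valid for every real L\'evy process \cite{PUB,GM}. Let $U_1,U_2,\dots$ be independent, uniform on $(0,1)$ and independent of $\X$. Put $t_0=t$, $t_n=U_nt_{n-1}$ and $\xi_n=X_{t_{n-1}}-X_{t_n}$. Then $I_t$ has the same law as $\sum_{n\ge1}(\xi_n\wedge0)$.

Let $N$ be a finite stopping time of the sequence $(t_n)$. Applying the representation once more, on $[0,t_N]$, we get
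\begin{equation}\label{eq:stick}
I_t\overset d=\sum_{n=1}^N(\xi_n\wedge0)+I'.
\end{equation}
Here, given $t_1,\dots,t_N$, the variables $\xi_1,\dots,\xi_N,I'$ are independent, and $I'$ has the law of $I_s$ with $s=t_N$.

\section{One-sided stopping times}\label{sec:stopping}

In this section $\X$ is a L\'evy process in $\R^d$ started from the origin, $\theta\in\R^d$, and $Y_s=\langle\theta,X_s\rangle$. The letters $S$ and $I$ stand for the running supremum and infimum of $Y$. Stopping times are those of the augmented natural filtration of $\X$, and we regard them as functionals of the path. We call a stopping time $T$ \emph{descending} if $Y_T<0$ almost surely on $\{T<\infty\}$, and \emph{ascending} if $Y_T>0$ almost surely on $\{T<\infty\}$. In both cases $T>0$ almost surely.

The first lemma combines a pathwise observation with the counting argument behind Wald's identity.

\begin{lemma}\label{lem:renewal}
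If $T$ is descending, then for all $s,t>0$ and $a\ge0$,
\[
\P(T>t)\ge\frac{\E[T\wedge s]}{2s}\,\P(S_s\ge a)\,\P(I_t\ge-a).
\]
\end{lemma}
\begin{proof}
Put $\rho_0=0$. On $\{\rho_k<\infty\}$ let $D_k$ be the value of $T$ on the path $(X_{\rho_k+u}-X_{\rho_k}\colon u\ge0)$, and let $\rho_{k+1}=\rho_k+D_k$. On $\{\rho_k=\infty\}$ let $\rho_{k+1}=\infty$. Each $\rho_k$ is a stopping time. On $\{\rho_k<\infty\}$, the variable $D_k$ is independent of the past at $\rho_k$ and has the law of $T$. Hence $\rho_k\to\infty$, and $Y_{\rho_k}<0$ whenever $k\ge1$ and $\rho_k<\infty$.

The sum $\sum_{k\ge0}\ind_{\{\rho_k\le s\}}(D_k\wedge s)$ is at most $2s$, because all its non-zero terms but the last add up to at most $s$. Taking expectations, we get
\begin{equation}\label{eq:wald}
\sum_{k\ge0}\P(\rho_k\le s)\le\frac{2s}{\E[T\wedge s]}.
\end{equation}

Let $\sigma$ be the first time $Y$ enters $[a,\infty)$, and let
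\[
E=\{\sigma\le s,\ Y_{\sigma+u}-Y_\sigma\ge-a\text{ for all }u\in[0,t]\}.
\]
By the strong Markov property, $\P(E)=\P(S_s\ge a)\P(I_t\ge-a)$. On $E$ the process $Y$ is non-negative on $[\sigma,\sigma+t]$, so this interval contains no $\rho_k$ with $k\ge1$. If $k\ge0$ is the last index with $\rho_k\le\sigma$, it follows that $\rho_k\le s$ and $D_k>t$. Therefore
\[
\P(E)\le\sum_{k\ge0}\P(\rho_k\le s,\ D_k>t)=\P(T>t)\sum_{k\ge0}\P(\rho_k\le s),
\]
and \eqref{eq:wald} completes the proof.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Fix $t>0$. The inequality
\begin{equation}\label{eq:tauber}
\P(T>t)\ge\tfrac18\P(T>\ee)
\end{equation}
holds for all descending stopping times, or it holds for all ascending stopping times. If $Y$ is symmetric, then it holds for both.
\end{theorem}
\begin{proof}
Let $a\ge0$ and $b\ge0$ be the smallest medians of $S_t$ and $-I_t$. If $a\ge b$, then $\P(S_t\ge a)\ge\frac12$ and $\P(I_t\ge-a)\ge\frac12$. Lemma \ref{lem:renewal} with $s=t$, together with \eqref{eq:elem}, gives \eqref{eq:tauber} for every descending $T$. If $a\le b$, we apply the same argument to $-\theta$. In the symmetric case $a=b$.
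\end{proof}

\begin{corollary}\label{cor:convex}
Let $\X$ be a symmetric L\'evy process in $\R^d$, let $B\subset\R^d$ be closed, and let $x$ lie outside the closed convex hull of $B$. Then for all $t>s>0$,
\[
\tfrac18\phi_B(x)\le\P^x(T_B>t)\le2\phi_B(x)\qquad\text{and}\qquad\P^x(T_B>t)\ge\tfrac1{16}\sqrt{s/t}\;\P^x(T_B>s).
\]
\end{corollary}
\begin{proof}
Choose $\theta$ such that $\langle\theta,z-x\rangle<0$ for all $z\in B$. Then $T_{B-x}$ is descending under $\P$, so the first claim follows from Theorem \ref{thm:dichotomy} and \eqref{eq:elem}.

For the second claim, let $a$ be a median of $S_s$, and use \eqref{eq:stick} for $Y$ with $N=\min\{n\colon t_n\le s\}$. The variable $N-1$ is Poisson with mean $\log(t/s)$. By symmetry, each $\xi_n$ is non-negative with conditional probability at least $\frac12$. Hence
\[
\P(I_t\ge-a)\ge\E[2^{-N}]\,\P(I_s\ge-a)\ge\tfrac14\sqrt{s/t}.
\]
Now apply Lemma \ref{lem:renewal}.
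\end{proof}

\section{Exit from a half-line}\label{sec:halfline}

We return to real processes. We first compare the laws of $\X$ at two different times. The next lemma is an analogue, with a loss in the constant, of the Manickam--Mikl\'os--Singhi bound on the number of subsets with a non-negative sum; see \cite{AHS,Pokrovskiy}. For L\'evy processes it follows from thinning and the fourth moment method \cite{Berger}.

\begin{lemma}\label{lem:thin}
For all $s>0$, $p\in(0,1)$ and $y\in\R$,
\[
\P(X_{ps}>py)\ge\frac{p(1-p)}4\,\P(X_s>y).
\]
The same holds with $\ge$ in place of $>$ in both events.
\end{lemma}
\begin{proof}
Let $G$ be the centred Gaussian part of $X_s$, and let $\Delta_1,\Delta_2,\dots$ be the jumps of $\X$ on $[0,s]$ in order of decreasing modulus. Take a copy $G'$ of $G$ and Bernoulli variables $\varepsilon_i$ with mean $p$, all independent of each other and of $\X$. Put
\[
Z=\sqrt{p(1-p)}\,G'+\sum_i(\varepsilon_i-p)\Delta_i.
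\]
The series converges almost surely, since $\sum_i\Delta_i^2<\infty$. The variable $pG+\sqrt{p(1-p)}\,G'$ has $p$ times the variance of $G$. The jumps with $\varepsilon_i=1$ form a Poisson process with $p$ times the original intensity. By the L\'evy--It\^o decomposition, $pX_s+Z$ has the law of $X_{ps}$. It is therefore enough to show that $\P(Z\ge0\mid\X)\ge1/(4\beta)$, where $\beta=1/(p(1-p))\ge4$.

We work conditionally on $\X$, and we may assume that $\E Z^2>0$. The summands of $Z$ are independent and centred, and the fourth moment of each is at most $\beta$ times the square of its variance. Since $\beta\ge3$, this gives $\E Z^4\le\beta(\E Z^2)^2$. By the H\"older and Cauchy--Schwarz inequalities,
\[
\frac{\E Z^2}\beta\le\frac{(\E Z^2)^3}{\E Z^4}\le(\E|Z|)^2=4(\E Z^+)^2\le4\,\E Z^2\,\P(Z>0).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:positive}
If $\P(X_\ee\ge0)\ge\frac12$, then $\P(X_u\ge0)\gtrsim1$ for all $u\in[t/8,2t]$.
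\end{corollary}
\begin{proof}
Since $\P(\ee\notin[t/4,2t])<0.36$, there is $s\in[t/4,2t]$ with $\P(X_s\ge0)\ge\frac1{10}$. Then $\P(X_{16s}\ge0)\ge10^{-16}$. Apply Lemma \ref{lem:thin} at time $16s$ with $p=u/(16s)\in[\frac1{256},\frac12]$.
\end{proof}

\begin{theorem}\label{thm:halfline}
For every real L\'evy process and all $x,t>0$,
\[
\tfrac1{100}A(x)\,\P(X_{2t}>-x)\le\P^x(\tau>t)\le100A(x)\,\P(X_{t/4}>-x).
\]
\end{theorem}
\begin{proof}
Let $u\in[t/2,t]$. Both $u/(2t)$ and $t/(4u)$ lie in $[\frac14,\frac12]$, so Lemma \ref{lem:thin} gives
\begin{equation}\label{eq:times}
\P(X_u>-x/2)\ge\tfrac3{64}\P(X_{2t}>-x),\qquad\P(X_u>-x)\le\tfrac{64}3\P(X_{t/4}>-x).
\end{equation}

For the lower bound we use \eqref{eq:stick} with $N=1$. Since $t_1$ is uniform on $(0,t)$,
\[
\P(I_t>-x)\ge\frac1t\int_0^{t/2}\P(I_s>-x/2)\,\P(X_{t-s}>-x/2)\,ds.
\]
By monotonicity in $s$, \eqref{eq:elem} and \eqref{eq:subadd},
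\[
\frac1t\int_0^{t/2}\P(I_s>-x/2)\,ds\ge\frac{\E^{x/2}[\tau\wedge t]}{2t}\ge\frac{A(x/2)}2\ge\frac{A(x)}4.
\]
Together with \eqref{eq:times}, this proves the lower bound with the constant $3/256$.

For the upper bound we use \eqref{eq:stick} with $N=\min\{n\colon t_n\le t/2\}$. Then $t_N$ is uniform on $(0,t/2)$. Both terms on the right of \eqref{eq:stick} are non-positive. So if their sum exceeds $-x$, then $I'>-x$ and
\[
X_t-X_{t_N}=\sum_{n=1}^N\xi_n\ge\sum_{n=1}^N(\xi_n\wedge0)>-x.
\]
By conditional independence,
\[
\P(I_t>-x)\le\frac2t\int_0^{t/2}\P(I_s>-x)\,\P(X_{t-s}>-x)\,ds.
\]
By \eqref{eq:elem}, $\frac2t\int_0^{t/2}\P(I_s>-x)\,ds\le4A(x)$. Now \eqref{eq:times} gives the upper bound with the constant $256/3$.
\end{proof}

Applying Theorem \ref{thm:halfline} and \eqref{eq:ladder} to $-\X$, we obtain a version of the estimate of \cite{KMR} with no condition on $\kappa$.

\begin{corollary}\label{cor:sup}
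If $0$ is regular for $(0,\infty)$, then for all $x,t>0$,
\[
\big(1\wedge\kappa(1/t)V(x)\big)\P(X_{2t}<x)\lesssim\P(S_t<x)\lesssim\big(1\wedge\kappa(1/t)V(x)\big)\P(X_{t/4}<x).
\]
\end{corollary}

\section{Estimates}\label{sec:estimates}

It remains to deal with the paths that jump over the interval. Either alternative in Theorem \ref{thm:dichotomy} is sufficient for this.

\begin{lemma}\label{lem:cross}
Let $B=[-\ell,0]$ with $0\le\ell\le\infty$. For all $x,t>0$,
\[
\tfrac18J_B(x)\le\P^x(T_B>t)\le\P^x(\tau>t/2)+5J_B(x).
\]
\end{lemma}
\begin{proof}
We use Theorem \ref{thm:dichotomy} with $Y=X$. Suppose first that \eqref{eq:tauber} holds for descending times. Since $T_{B-x}$ is descending,
\[
\P^x(T_B>t)\ge\tfrac18\phi_B(x)\ge\tfrac18J_B(x).
\]
Now suppose that \eqref{eq:tauber} holds for ascending times. For $z<-\ell$ the time $T_{B-z}$ is ascending, so $\P^z(T_B>t)\ge\frac18\phi_B(z)$. For $z\in B$ both sides vanish. By the strong Markov property at $\tau$ and \eqref{eq:split},
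\[
\P^x(T_B>t)\ge\E^x\big[\P^{X_\tau}(T_B>t);\ \tau<\infty\big]\ge\tfrac18\E^x\big[\phi_B(X_\tau);\ \tau<\infty\big]\ge\tfrac18J_B(x).
\]

The upper bound follows from
\[
J_B(x)\ge\P(t/2<\ee<t)\,\P^x(\tau\le t/2,\ T_B>t),
\]
because $\P(t/2<\ee<t)=e^{-1/2}-e^{-1}>\frac15$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\X$ be any real L\'evy process, and let $B=[-\ell,0]$ with $0\le\ell\le\infty$. For all $x,t>0$,
\begin{align*}
\P^x(T_B>t)&\ge\tfrac1{200}\Big(\big(1-\E^xe^{-\tau/t}\big)\P(X_{2t}>-x)+\E^xe^{-\tau/t}-\E^xe^{-T_B/t}\Big),\\
\P^x(T_B>t)&\le200\Big(\big(1-\E^xe^{-\tau/t}\big)\P(X_{t/8}>-x)+\E^xe^{-\tau/t}-\E^xe^{-T_B/t}\Big).
\end{align*}
\end{theorem}
\begin{proof}
Since $T_B\ge\tau$, the first inequality follows by averaging the lower bounds of Theorem \ref{thm:halfline} and Lemma \ref{lem:cross}. For the second one, combine Lemma \ref{lem:cross} with Theorem \ref{thm:halfline} at time $t/2$, and use $1-e^{-2\tau/t}\le2(1-e^{-\tau/t})$.
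\end{proof}

By \eqref{eq:elem} and \eqref{eq:split}, the Laplace transform alone gives the right order unless the process is very likely to move to the left.

\begin{corollary}\label{cor:laplace}
In the setting of Theorem \ref{thm:main},
\[
\tfrac1{200}\P(X_{2t}\ge0)\,\phi_B(x)\le\P^x(T_B>t)\le2\phi_B(x).
\]
\end{corollary}

\begin{remark}
We have not tried to optimize the constants, but the form of Theorem \ref{thm:main} cannot be simplified. Let $(N_s)$ be a Poisson process of rate one, let $B=\{0\}$ and $x=1$.

If $X_s=-N_s$, then $J_B(x)=0$, $A(x)=1/(1+t)$ and $\P^x(T_B>t)=\P(X_t>-x)=e^{-t}$. So the transition probability cannot be omitted, and it cannot be taken at time $t$ in both bounds.

If $X_s=-s-N_s$, then $\P(X_{t/8}>-x)=0$ for $t\ge8$, while $\P^x(T_B=\infty)>0$. So the term $J_B$ is needed as well.
\end{remark}

When $B$ is a point, the Wiener--Hopf factor can be eliminated.

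\begin{theorem}\label{thm:point}
Let $\X$ be any real L\'evy process. For $x,t>0$ put
\[
W(x)=\P(X_\ee<-x)-\big(1-\phi_0(x)\big)\P(X_\ee<0).
\]
Then $W(x)\ge0$ and
\[
\phi_0(x)\P(X_{2t}>-x)+W(x)\lesssim\P^x(T_0>t)\lesssim\phi_0(x)\P(X_{t/8}>-x)+W(x).
\]
If $\X$ has a continuous potential kernel and $u=u^{1/t}$, then
\[
\phi_0(x)=1-\frac{u(-x)}{u(0)},\qquad W(x)=\frac1t\int_0^\infty\Big(u(-x-y)-\frac{u(-x)u(-y)}{u(0)}\Big)dy.
\]
\end{theorem}
\begin{proof}
Write $J=J_{\{0\}}$. By \eqref{eq:pointid}, $W(x)=\P^x(T_0>\ee,\ X_\ee<0)$, so $0\le W(x)\le J(x)$. The lower bound now follows from Theorem \ref{thm:main} and \eqref{eq:split}.

Since $A(x)\le\phi_0(x)$, for the upper bound we only have to estimate $J(x)$. For $z\le0$, \eqref{eq:pointid} gives
\[
\P^z(T_0>\ee,\ X_\ee<0)\ge\phi_0(z)\P(X_\ee<0).
\]
By the strong Markov property at $\tau$ and \eqref{eq:split}, $W(x)\ge J(x)\P(X_\ee<0)$. If $\P(X_\ee<0)\ge\frac12$, then $J(x)\le2W(x)$. Otherwise Corollary \ref{cor:positive} applies, and $J(x)\le\phi_0(x)\lesssim\phi_0(x)\P(X_{t/8}>-x)$.

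The last two formulae follow from \eqref{eq:phi0}, because $X_\ee$ has the density $u/t$.
\end{proof}

If we add the tails for the starting points $x$ and $-x$, then no correction is needed at all.

\begin{theorem}\label{thm:symmetrized}
For every real L\'evy process and all $x\ne0$ and $t>0$,
\[
\P^x(T_0>t)+\P^{-x}(T_0>t)\approx\phi_0(x)+\phi_0(-x).
\]
If $\X$ has a continuous potential kernel, then
\[
\P^x(T_0>t)+\P^{-x}(T_0>t)\approx\frac{H^{1/t}(x)}{u^{1/t}(0)}\approx1\wedge\frac{H(x)}{u^{1/t}(0)}.
\]
\end{theorem}
\begin{proof}
The upper bound in the first claim is \eqref{eq:elem}. For the lower bound we may assume that $x>0$ and, replacing $\X$ by $-\X$ if necessary, that $\P(X_\ee\le0)\ge\frac12$. Corollaries \ref{cor:positive} and \ref{cor:laplace}, applied to $-\X$, give
\begin{equation}\label{eq:left}
\phi_0(-x)\lesssim\P^{-x}(T_0>t).
\end{equation}
By \eqref{eq:pointid} with $z=-x$ and $D=(-\infty,-x]$, we have $\phi_0(-x)\ge\P(-x<X_\ee\le0)$. Using \eqref{eq:pointid} again,
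\[
\P^x(T_0>\ee,\ X_\ee>0)=\P(-x<X_\ee\le0)+\phi_0(x)\P(X_\ee>0)\le\phi_0(-x)+\tfrac12\phi_0(x).
\]
On the other hand, Lemma \ref{lem:cross} gives
\[
\P^x(T_0>\ee,\ X_\ee<0)\le J_{\{0\}}(x)\le8\P^x(T_0>t).
\]
Adding the last two inequalities, we get $\phi_0(x)\le2\phi_0(-x)+16\P^x(T_0>t)$. Together with \eqref{eq:left}, this proves the first claim. The second follows from \eqref{eq:phi0} and Proposition \ref{prop:H}.
\end{proof}

\begin{corollary}\label{cor:iff}
Suppose that $\X$ has a continuous potential kernel, and let $x\ne0$. The following conditions are equivalent, and each of the constants $c_1,c_2>0$ can be chosen to depend only on the other.
\begin{itemize}
\item[(i)] $\P^x(T_0>t)\ge c_1\big(1\wedge H(x)/u^{1/t}(0)\big)$ for all $t>0$.
\item[(ii)] $K^\lambda(-x)\ge c_2H^\lambda(x)$ for all $\lambda>0$.
\end{itemize}
The reverse of the inequality in {\rm(i)} always holds, with an absolute constant.
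\end{corollary}
\begin{proof}
The last assertion is contained in Theorem \ref{thm:symmetrized}. Condition (i) implies (ii) by \eqref{eq:elem}, \eqref{eq:phi0} and Proposition \ref{prop:H}.

Assume (ii), and let $M(t)=\E^x[T_0\wedge t]+\E^{-x}[T_0\wedge t]$. By Theorem \ref{thm:symmetrized} and \eqref{eq:elem}, $tM'(t)\ge\gamma M(t)$ for almost all $t$, with an absolute constant $\gamma>0$. Hence $M(t)\le b^{-\gamma}M(bt)$ for $b\ge1$. By (ii) and \eqref{eq:elem}, $\E^x[T_0\wedge bt]\ge\frac12c_2M(bt)$. Choose $b$ so that $b^{-\gamma}=c_2/4$. Then
\[
bt\,\P^x(T_0>t)\ge\E^x[T_0\wedge bt]-\E^x[T_0\wedge t]\ge\tfrac14c_2M(bt)\ge\tfrac14c_2M(t).
\]
Since $M(t)/t\ge\phi_0(x)+\phi_0(-x)$, condition (i) follows from Proposition \ref{prop:H}.
\end{proof}

\subsection{A class of non-symmetric processes}\label{subsec:unimodal}
To apply Theorem \ref{thm:main} to a bounded interval of positive length, one needs to know the size of $\phi_B$. A path may jump over $B$ many times before it hits $B$. We show that a single jump determines the answer if
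\begin{equation}\label{eq:U}
\begin{gathered}
X_\ee\text{ has a density }v\text{ which is non-decreasing on }(-\infty,0)\\
\text{and non-increasing on }(0,\infty).
\end{gathered}
\end{equation}

Suppose that the L\'evy measure has a density which, on each half-line, is a completely monotone function of $|z|$. By a theorem of Rogers \cite{Rogers}, $S_\ee$ and $-I_\ee$ are then mixtures of exponential laws, possibly with an atom at zero. By the Wiener--Hopf factorization, \eqref{eq:U} holds for all $t$ unless $\X$ is compound Poisson. This covers stable and tempered stable processes of any index and skewness, with any drift and Gaussian part.

For $0<\ell<\infty$ and $x>0$ let
\begin{gather*}
w_\ell(z)=\P(z+X_\ee\in[-\ell,0]),\qquad k_\ell(z)=1-\frac{w_\ell(z)}{\sup w_\ell},\\
F_\ell(x)=A(x)+\E^x\big[e^{-\tau/t}k_\ell(X_\tau);\ X_\tau<-\ell\big].
\end{gather*}
The function $F_\ell$ involves only the free process and the first passage over a level, so it is determined by the Wiener--Hopf factors.

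\begin{theorem}\label{thm:unimodal}
If \eqref{eq:U} holds, then for all $\ell,x>0$,
\[
\tfrac1{16}F_{2\ell}(x)\le\phi_{[-\ell,0]}(x)\le F_\ell(x).
\]
\end{theorem}
\begin{proof}
Write $B=[-\ell,0]$ and $\phi_\ell=\phi_B$. By the strong Markov property, $w_\ell(z)=\E^z[e^{-T_B/t}w_\ell(X_{T_B})]$. Hence $\sup w_\ell=\sup_Bw_\ell$ and
\begin{equation}\label{eq:sandwich}
\phi_\ell\le k_\ell\le\phi_\ell+\sup_Bk_\ell.
\end{equation}
With \eqref{eq:split}, this gives the upper bound. We prove the lower bound in three steps.

\emph{Step 1.} There is a finite measure $\mu$ on $B$, a multiple of the capacitary measure, such that
\begin{equation}\label{eq:cap}
1-\phi_\ell(z)=\int_Bv(y-z)\,\mu(dy)\qquad\text{for almost all }z;
\end{equation}
see \cite[Section II.2]{Bertoin}. By \eqref{eq:U}, on each side of $B$ the function $\phi_\ell$ agrees almost everywhere with a non-decreasing function of the distance to $B$. For every $z\notin B$ we have $\phi_\ell(z)=\lim_n\E\phi_\ell(z+X_{\ee/n})$, and each $X_{\ee/n}$ has a density. So $\phi_\ell(z)$ lies between the one-sided limits of that function, and $\phi_\ell$ itself is monotone on each side of $B$.

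Let $\eta=\max\{\phi_\ell(2\ell),\phi_\ell(-3\ell)\}$. By \eqref{eq:cap} and \eqref{eq:U}, $\mu(B)v\ge1-\eta$ almost everywhere on $(-2\ell,2\ell)$. Now integrate \eqref{eq:cap} over $z\in(-2\ell,\ell)$. For each $y\in B$, the variable $y-z$ runs through a subinterval of $(-2\ell,2\ell)$ which has length $3\ell$ and contains $(-\ell,\ell)$. Therefore
\[
\mu(B)\int_{-\ell}^\ell v(r)\,dr+\ell(1-\eta)\le3\ell.
\]
For $z\in B$, the value $w_\ell(z)$ is the integral of $v$ over a subinterval of $[-\ell,\ell]$ of length $\ell$. It follows that $\ell(1-\eta)\le\mu(B)w_\ell(z)\le\ell(1+2\eta)$, and so
\begin{equation}\label{eq:osc}
\sup_Bk_\ell\le3\max\{\phi_\ell(2\ell),\phi_\ell(-3\ell)\}.
\end{equation}

\emph{Step 2.} Let $x,z>0$. Put $\sigma_0=0$ and $\sigma_{n+1}=\inf\{s>\sigma_n\colon X_s\le X_{\sigma_n}-x\}$. Let $N$ be the number of $n\ge0$ with $\sigma_n<\tau\wedge\ee$. Under $\P^z$ we have $N\le\lceil z/x\rceil$. We claim that
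\begin{equation}\label{eq:growth}
\phi_\ell(z)\le\phi_\ell(x)\,\E^zN.
\end{equation}
Split the event $\{T_B>\ee\}$ according to the index $n$ for which $\sigma_n<\tau\wedge\ee\le\sigma_{n+1}$. By the strong Markov property at $\sigma_n$, it suffices to show that
\[
\P^y(\tau\wedge\ee\le\sigma_1,\ T_B>\ee)\le\phi_\ell(x),\qquad y>0.
\]
If $y\le x$, the left side is at most $\phi_\ell(y)\le\phi_\ell(x)$. If $y>x$, it equals
\[
A(x)+\E^x\big[e^{-\tau/t}\phi_\ell(X_\tau+y-x);\ X_\tau+y-x\le0\big].
\]
This is at most $\phi_\ell(x)$ by \eqref{eq:split}, since $\phi_\ell$ is non-increasing on $(-\infty,0]$. This proves \eqref{eq:growth}.

From \eqref{eq:growth} and its mirror image on the left of $B$ we get
\begin{equation}\label{eq:doubling}
\phi_\ell(4\ell)\le2\phi_\ell(2\ell),\qquad\phi_\ell(-6\ell)\le5\phi_\ell(-2\ell).
\end{equation}
Next, let $p=\P^x(\tau\le\ee,\ X_\tau<-2\ell)$. Under $\P^{2\ell}$, each passage from $\sigma_n$ to $\sigma_{n+1}$ ends below zero with conditional probability at least $p$. Thus $p\,\E^{2\ell}N\le1$, and \eqref{eq:growth} gives $p\,\phi_\ell(2\ell)\le\phi_\ell(x)$. By \eqref{eq:split} and monotonicity, also $p\,\phi_\ell(-2\ell)\le\phi_\ell(x)$.

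\emph{Step 3.} Apply \eqref{eq:sandwich} and \eqref{eq:osc} with $2\ell$ in place of $\ell$. Using $\phi_{2\ell}\le\phi_\ell$ and Step 2, we obtain
\begin{align*}
F_{2\ell}(x)&\le\phi_{2\ell}(x)+3p\max\{\phi_{2\ell}(4\ell),\phi_{2\ell}(-6\ell)\}\\
&\le\phi_\ell(x)+15p\max\{\phi_\ell(2\ell),\phi_\ell(-2\ell)\}\le16\phi_\ell(x).\qedhere
\end{align*}
\end{proof}

Under \eqref{eq:U}, Corollary \ref{cor:laplace} now gives
\[
\P(X_{2t}\ge0)\,F_{2\ell}(x)\lesssim\P^x(T_{[-\ell,0]}>t)\lesssim F_\ell(x).
\]
If $\P(X_{2t}\ge0)$ is small, one uses Theorem \ref{thm:main} instead. Let $\widehat F_\ell$ be the function $F_\ell$ for the process $-\X$, extended by zero to $(-\infty,0]$. By \eqref{eq:split} and Theorem \ref{thm:unimodal} applied to $-\X$,
\[
\tfrac1{16}\E^x\big[e^{-\tau/t}\widehat F_{2\ell}(-\ell-X_\tau)\big]\le J_{[-\ell,0]}(x)\le\E^x\big[e^{-\tau/t}\widehat F_\ell(-\ell-X_\tau)\big].
\]

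\subsection{A class of symmetric processes}\label{subsec:symmetric}
Finally, we give an estimate in terms of the characteristic exponent alone. Let $\X$ be a symmetric L\'evy process in $\R^d$, and let $\psi^*(r)=\sup_{|\xi|\le r}\psi(\xi)$. We always have $\psi^*(2r)\le4\psi^*(r)$.

We need four known facts about a symmetric real L\'evy process which is not compound Poisson. Normalize $V$ so that $\kappa(\lambda)=\sqrt\lambda$. Let $0<y<r$, and let $\tau_r$ be the exit time from $(0,r)$. By \cite{KMR}, \cite[Section 3]{GR12} and \cite[Section 2]{BGR15}, with absolute constants,
\begin{equation}\label{eq:known}
\begin{gathered}
\P^y(\tau>t)\approx1\wedge\frac{V(y)}{\sqrt t},\qquad\P^y(\tau_r<\tau)\approx\frac{V(y)}{V(r)},\\
\E^y\tau_r\lesssim V(y)V(r),\qquad V(r)\approx\psi^*(1/r)^{-1/2}.
\end{gathered}
\end{equation}
By Corollary \ref{cor:convex}, the first estimate also holds for $\P^y(\tau>\ee)$.

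\begin{theorem}\label{thm:ball}
Let $\X$ be a symmetric L\'evy process in $\R^d$. Suppose that $\psi$ is unbounded and that $\psi(\xi)\ge a\psi^*(|\xi|)$ for some $a>0$ and all $\xi$. Let $B$ be the closed ball of radius $R>0$ centred at the origin, and put $m(r)=1/(1+t\psi^*(r))$. Then for all $t>0$,
\[
\P^x(T_B>t)\approx\bigg(\frac{m\big(1/(|x|-R)\big)}{m(1/|x|)}\bigg)^{1/2}\;\frac{\int_0^{1/R}\big(1\wedge r^2|x|^2\big)m(r)r^{d-1}\,dr}{\int_0^{1/R}m(r)r^{d-1}\,dr}.
\]
This holds for all $|x|>R$ if $d=1$, and for all $|x|\ge2R$ if $d\ge2$. The constants depend only on $d$ and $a$.
\end{theorem}
\begin{proof}
In this proof the constants may depend on $d$ and $a$. By rescaling space and time we may take $R=t=1$, and by Corollary \ref{cor:convex} it suffices to estimate $\phi_B$. The function $m$ is non-increasing and $m(r)\le4m(2r)$. So the first factor in the claimed estimate is comparable to one for $|x|\ge3/2$. For $b\ge1$ and $\rho\in[0,\infty]$ let
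\[
N_b(\rho)=\int_0^{1/b}(1\wedge r^2\rho^2)m(r)r^{d-1}\,dr,\qquad\Theta(\rho)=\frac{N_1(\rho)}{N_1(\infty)}.
\]
A change of variable shows that $N_b\le N_1\le b^{d+2}N_b$.

Fix a smooth radial probability density $\chi$, supported in $B$, with $\widehat\chi\ge0$. Then $\widehat\chi\ge\frac12$ on the unit ball. Let $\chi_b(z)=b^{-d}\chi(z/b)$ and
\[
w_b(x)=\E\chi_b(x+X_\ee)=\frac1{(2\pi)^d}\int_{\R^d}\frac{\cos\langle x,\xi\rangle\,\widehat\chi(b\xi)}{1+\psi(\xi)}\,d\xi,\qquad q_b=w_b(0)-w_b\ge0.
\]
On the shell $r/2<|\xi|\le r$ we have $1/(1+\psi(\xi))\approx m(r)$, and the average of $1-\cos\langle x,\xi\rangle$ is comparable to $1\wedge r^2|x|^2$. We sum over $r=2^j/b$, $j\in\mathbb Z$. Since $\widehat\chi$ decays rapidly, the shells with $j\ge1$ contribute at most a constant times the shell with $j=0$. Thus, uniformly in $b$,
\begin{equation}\label{eq:fourier}
q_b(x)\approx N_b(|x|),\qquad w_b(0)\approx N_b(\infty).
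\end{equation}

By the strong Markov property, $w_b(x)\ge\E^x[e^{-T_B}w_b(X_{T_B})]$, with equality for $b=1$. Hence
\begin{equation}\label{eq:compare}
\frac{q_b(x)-\sup_Bq_b}{w_b(0)}\le\phi_B(x)\le\frac{q_1(x)}{w_1(0)}.
\end{equation}
In particular $\phi_B(x)\lesssim\Theta(|x|)$, which is the upper bound for $|x|\ge3/2$. Since $N_b(1)=b^{-2}N_b(b)$, \eqref{eq:fourier} allows us to fix $b=b(d,a)\ge2$ such that $\sup_Bq_b\le\frac12q_b(x)$ for all $|x|\ge b$. Then $\phi_B(x)\gtrsim\Theta(|x|)$ for $|x|\ge b$.

Let $1<|x|<b$ and $\delta=|x|-1$. Let $Y=\langle X,x/|x|\rangle$, let $V$ be its renewal function, and let $\sigma$ be its exit time from $(1,b)$. By \eqref{eq:known}, $1\wedge V(r)\approx m(1/r)^{1/2}$. The strong Markov property at $\sigma$ and \eqref{eq:known} give
\[
\frac{\phi_B(x)}{\Theta(|x|)}\gtrsim\P^x(\sigma>\ee\text{ or }Y_\sigma\ge b)\gtrsim\max\Big\{1\wedge V(\delta),\frac{V(\delta)}{V(b)}\Big\}\ge\frac{1\wedge V(\delta)}{1\wedge V(b)}.
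\]
Since $m(1/b)\approx m(1/|x|)$, this completes the proof of the lower bound.

It remains to prove the upper bound for $d=1$ and $x=1+\delta$ with $0<\delta<\frac12$. Now let $\sigma$ be the exit time from $(1,2)$. If $X_\sigma\notin B$, then $|X_\sigma|\le4|X_\sigma-x|$. So \eqref{eq:fourier} and \eqref{eq:compare} give
\[
\phi_B(x)\lesssim\P^x(\sigma>\ee)+\frac{\E^x[e^{-\sigma}q_1(X_\sigma-x)]}{w_1(0)}.
\]
By the strong Markov property,
\[
w_1(0)=\E^x[\chi(X_\ee-x);\ \ee<\sigma]+\E^x[e^{-\sigma}w_1(X_\sigma-x)].
\]
Hence $\E^x[e^{-\sigma}q_1(X_\sigma-x)]\le\|\chi\|_\infty\P^x(\sigma>\ee)$. As $w_1(0)\le\|\chi\|_\infty$, we get $\phi_B(x)\lesssim\P^x(\sigma>\ee)/N_1(\infty)$. Finally, by \eqref{eq:known} and $\P^x(\sigma>\ee)\le\E^x\sigma$,
\[
\P^x(\sigma>\ee)\lesssim\min\{1\wedge V(\delta),V(\delta)V(1)\}\le\big(1\wedge V(\delta)\big)\big(1\wedge V(1)\big)\approx\big(m(1/\delta)m(1)\big)^{1/2}.
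\]
Since $N_1(x)\ge m(1)/3$ and $m(1/x)\approx m(1)$, this is the required bound.
\end{proof}

The hypothesis of Theorem \ref{thm:ball} holds, with an absolute constant $a$, for every isotropic unimodal L\'evy process with unbounded exponent \cite{BGR14}. It also holds whenever $\psi$ is comparable to the exponent of such a process. In particular, the theorem applies to recurrent processes which do not hit points, such as processes close to the Cauchy process on the line or to Brownian motion in the plane.

\end{document}
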